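\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

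\begin{document}
\title[Singular shrinkers are Fano fibrations]{A short proof that singular
K\"ahler--Ricci shrinkers are polarized Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hallgren and Zhang that a singular
K\"ahler--Ricci shrinker, obtained as a noncollapsed limit of compact
K\"ahler--Ricci flows or of smooth shrinkers, is a polarized Fano fibration.
H\"ormander's estimate comes from Moser iteration, the fixed locus of the soliton
vector field is bounded using Perelman's entropy, and the algebraic structure is
read off from the ring of anticanonical eigensections. No wall crossing and no
boundedness theorem for Fano varieties is needed.
\end{abstract}
\maketitle

\section{Introduction}

A limit of K\"ahler manifolds is at first only a metric space, with a complex
structure on a dense open set, and one would like to recognize the whole limit as
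an algebraic variety. Donaldson and Sun \cite{DS} did this for noncollapsed limits
of polarized manifolds with bounded Ricci curvature. For shrinking gradient
K\"ahler--Ricci solitons, or shrinkers, which need not be compact, the right
algebraic object is a polarized Fano fibration (Definition~\ref{def:pff}). Sun and
Zhang \cite{SZ} introduced this notion and showed that every smooth complete
shrinker carries one.

The shrinkers that model singularities of the K\"ahler--Ricci flow can themselves
be singular. They arise from the compactness theories of Bamler
\cite{Bam1,Bam2,Bam3} and Li--Li--Wang \cite{LLW}, and Hallgren and Zhang proved
the following theorem about them.

\begin{mainthm}[{\cite[Theorem A]{HZ}}]\label{thm:A}
Every singular K\"ahler--Ricci shrinker $X$ of type \ref{I} or \ref{II} in
Section~\ref{sec:limits} is the total space of a polarized Fano fibration
$(\pi\colon X\to Y,\xi)$, where $\xi=J\nabla f$ is the soliton vector field.
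\end{mainthm}

The proof in \cite{HZ} has three long parts. It first makes $X$ a complex space,
through a H\"ormander estimate that rests on refined Kato inequalities, conjugate
heat kernels and Perelman's Harnack inequality. It then constructs the moment map
and all the K\"ahler reductions of $X$, and proves that they are projective.
Finally it bounds the critical values of the moment map by wall crossing, using
complements, the boundedness theorem of Hacon--Xu, normalized volumes and lengths
of extremal rays. Later work on tangent flows, such as \cite{JS}, takes the complex
structure from \cite{HZ}.

Here we give a much shorter proof, which uses no result of \cite{HZ}. It has two
main steps. Write $\cR\subset X$ for the regular set and $\T$ for the compact torus
of isometries generated by $\xi$.

\begin{mainthm}\label{thm:B}
The set $\Fix\subset X$ of fixed points of $\T$ is compact.
\end{mainthm}

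We prove this on the metric space, before any complex structure is available at
the singular points. The heat kernel based at a fixed point is $\T$-invariant. If
the point is far out, this forces a definite loss of entropy at each of many
scales, which noncollapsing forbids. For smooth shrinkers, an analytic proof of
Theorem~\ref{thm:B} from the conjugate heat kernel and the Killing field $\xi$ was
found by Esparza and Zhang \cite[Theorem 1.4]{EZ}, and the priority for this idea
is theirs; see also the scalar curvature bound of Li and Zhang \cite{LZ}. The
version given here integrates by parts only once, so it passes through the singular
set and applies at singular base points.

\begin{mainthm}\label{thm:C}
There are $m\ge1$ and holomorphic $\T$-eigensections $s_0,\dots,s_N$ of
$K_\cR^{-m}$ such that $[s_0:\dots:s_N]$ extends to a homeomorphism from $X$ onto a
Zariski open subset of a normal projective variety $Z\subset\PP^N$, biholomorphic
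on $\cR$. With this structure $X$ is klt, $\T^\C$ acts algebraically on $X$, and
$\cO_X(-mK_X)\cong\cO(1)|_X$.
\end{mainthm}

Two observations keep the proof of Theorem~\ref{thm:C} short. First, we estimate
sections in the range of the resolvent of the $\db$-Laplacian, where \cite{HZ}
estimates harmonic $(0,1)$-forms. Such sections are bounded, and this makes their
gradients small enough near a set of codimension four for Moser iteration to apply.
One estimate then gives both the H\"ormander inequality and the $C^1$ bound for
holomorphic sections. Second, we do not build local analytic charts first. We map
$X$ directly to a normal projective variety whose function field contains all
ratios of eigensections, and normality forces this map to be an open embedding.

Theorem~\ref{thm:A} then follows from a single quotient by $\C^*$ and the base
point free theorem, as in the last step of \cite{SZ,HZ}.

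\begin{remark}
Besides textbook results, we use only the facts \ref{P1}--\ref{P5} of
Section~\ref{sec:facts}. They belong to the Riemannian structure theory of the
limits, on which \cite{HZ} also relies. We do not reprove the other results of
\cite{HZ}, such as simple connectedness, uniqueness of tangent cones, orbifold
regularity, or the equality of the metric and analytic singular sets. They are not
needed for Theorem~\ref{thm:A}.
\end{remark}

\subsection*{Outline of Paper}
Section~\ref{sec:prelim} lists the known facts and constructs $\T$.
Section~\ref{sec:L2} contains the estimates for sections. Integrating $\nabla^2f$ by
parts in the Bochner formula is a device of \cite{TZ} that is also used in
\cite{HZ}, and the peak sections are those of \cite{DS}. Sections~\ref{sec:B}
and~\ref{sec:C} prove Theorems~\ref{thm:B} and~\ref{thm:C}. The latter borrows
Siegel's dimension count \cite{Sie} and the cells of Bia{\l}ynicki-Birula
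\cite{BB}. Section~\ref{sec:A} proves Theorem~\ref{thm:A}.

\subsection*{Conventions and Notation}
\begin{itemize}
\item The complex dimension is $n\ge2$. (For $n=1$ there are no singular points,
and $X$ is $\C$ or $\PP^1$.)
\item $R$ and $\Delta$ are the Riemannian scalar curvature and the Riemannian
(rough) Laplacian, and $\Delta_f=\Delta-\nabla_{\nabla f}$. Integrals are over
regular points, against the volume $dV$ unless another measure is shown.
\item \emph{Locally bounded} means bounded on $K\cap\cR$ for every compact
$K\subset X$.
\item Deleting a closed set of Hausdorff codimension greater than one from a
connected Riemannian manifold leaves a dense connected set with the same length
metric. We use this without comment.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The two classes of limits}\label{sec:limits}
A \emph{singular K\"ahler--Ricci shrinker} is a metric space $(X,d)$ of one of the
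following types.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $X$ is the model of a metric soliton which is an $\mathbb F$-limit
of compact K\"ahler--Ricci flows on $[-T_i,0]$, $T_i\to\infty$, with conjugate heat
kernels based at points $(x_i,0)$ whose Nash entropies $\mathcal N_{x_i,0}(1)$ are
bounded below \cite{Bam2,Bam3}.
\item\label{II} $X$ is a pointed Gromov--Hausdorff limit of complete smooth
K\"ahler--Ricci shrinkers with entropies bounded below, based at minima of their
potentials \cite{LLW}.
\end{enumerate}

\begin{definition}[\cite{SZ}]\label{def:pff}
A \emph{polarized Fano fibration} consists of a surjective projective morphism
$\pi\colon X\to Y$ of normal quasi-projective varieties, equivariant for a compact
torus $\T$, and a vector $\xi\in\Lie\T$, subject to two conditions.
\begin{enumerate}[label=(\roman*)]
\item $\pi_*\cO_X=\cO_Y$, $X$ is klt, and $-K_X$ is $\Q$-Cartier and $\pi$-ample.
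\item $Y$ is affine with exactly one $\T$-fixed point, and
$\langle\alpha,\xi\rangle>0$ for every nonzero weight $\alpha$ of $\cO(Y)$.
\end{enumerate}
\end{definition}

\subsection{Known facts about singular shrinkers}\label{sec:facts}
Both types have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $X$ is the metric completion of a connected K\"ahler manifold
$(\cR,g,J,\omega)$, which is open in $X$ and satisfies $\Ric+\nabla^2f=g$ and
$R\ge0$. The potential $f$ extends to a proper continuous function on $X$, and
$\int e^{-f}<\infty$. We normalize $f$ so that
\begin{equation}\label{eq:soliton}
R+|\nabla f|^2=2F,\qquad \Delta_ff=-2f,\qquad\text{where } F:=f+n\ge0.
\end{equation}
\item\label{P2} For $x$ in a compact set $K$ and $r\le4$, the volume of $B(x,r)$ is
comparable to $r^{2n}$. The set $\cS=X\setminus\cR$ has Minkowski codimension at
least four. In particular its Hausdorff dimension is at most $2n-4$, and
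$\rho=d(\cdot,\cS)$ satisfies
$\operatorname{vol}(K\cap\{\rho<\ep\})\le C_K\ep^{15/4}$.
\item\label{P3} $\|u\|^2_{L^{2n/(n-1)}}\le C\int(|\nabla u|^2+Ru^2)$ for Lipschitz
$u$ with compact support in $\cR$.
\item\label{P4} For each $x\in X$ there are integers $m_i\to\infty$ such that
$(X,m_i^{1/2}d,x)$ converges to a metric cone $\mathcal C$ with radial function $r$.
The cone satisfies \ref{P2}, its regular part $\cR_{\mathcal C}$ is a dense
Riemannian cone, and the convergence is smooth there: on an exhaustion of
$\cR_{\mathcal C}$ there are embeddings $\iota_i$ into $\cR$ with
$\iota_i^*(m_ig)\to g_{\mathcal C}$ and $m_i^{1/2}d(x,\iota_i(\cdot))\to r$. A point
is regular if and only if its tangent cones are Euclidean.
\item\label{P5} There is a heat kernel: probability measures $\nu_{x,t}=e^{-b}dV$
for $x\in X$ and $t>0$, with $b=b_x$ smooth on $\cR\times(0,\infty)$ and $e^{-b}$
bounded, locally uniformly in $t$. For $\varphi\in C_c(X)$, the function
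$u=\int\varphi\,d\nu_{x,t}$ is continuous in $x\in X$, tends to $\varphi$ as
$t\to0$, and solves $\partial_tu=\frac12\Delta_fu$ on $\cR$. Dually, for Lipschitz
$\varphi$ with compact support in $\cR$,
\begin{equation}\label{eq:forward}
\frac{d}{dt}\int\varphi\,d\nu_{x,t}
=\frac12\int\langle\nabla\varphi,\nabla b-\nabla f\rangle\,d\nu_{x,t}.
\end{equation}
With $E=\Ric+\nabla^2b-g/t$ and a constant $C$ independent of $x$,
\begin{equation}\label{eq:entropy}
\int(|\nabla b|^2+R)\,d\nu_{x,t}\le\frac Ct\quad(t\le1),\qquad
\int_0^1t\int|E|^2\,d\nu_{x,t}\,dt\le C .
\end{equation}
\end{enumerate}

For type \ref{I}, properties \ref{P1}--\ref{P4} are in \cite[Theorems 2.6, 2.16,
2.18]{Bam3} and \cite[Theorem 1.1, Proposition 1.6, Corollary 1.9]{CMZ}; see
\cite[Section 2]{HJ} for the complex structure. For type \ref{II} they are in
\cite[Theorem 1.1 and Section 8]{LLW} and \cite[Theorem 1.2 and Section 6]{LW2},
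with \ref{P3} the limit of the uniform Sobolev inequality of \cite{LW1}.

Property \ref{P5} describes the conjugate heat kernel in self-similar coordinates.
The metric soliton generated by $X$ has the slice $(X,e^tg)$ at time $-e^t/2$, and
$\nu_{x,t}$ is the kernel on this slice based at $(x,-1/2)$; see
\cite[Theorem 15.69]{Bam3} and \cite[Section 6]{LW2}. On the regular part it is a
smooth limit of conjugate heat kernels of the approximating flows
(\cite[Theorems 6.45, 9.31]{Bam2}, \cite[Theorem 6.12]{LW2}). In terms of
$\tau=(e^t-1)/2$ and the evolving metric $g_\tau$, those kernels satisfy
\[
\tau\!\int(|\nabla b|^2+R)\,d\nu\le n,\qquad
\int_0^1\!2\tau\!\int\Bigl|\Ric+\nabla^2b-\frac{g_\tau}{2\tau}\Bigr|^2d\nu\,d\tau
\le-\mathcal W(1)\le-2\mathcal N(2),
\]
by \cite{Per}, \cite[Section 5]{Bam1} and \cite[Section 3]{LW2}. Here $\mathcal W$
and $\mathcal N$ are the pointed entropies. For type \ref{II}, $\mathcal N$ is at
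least the shrinker entropy. For type \ref{I} it converges to the Nash entropy of the
limit \cite[Theorem 2.10]{Bam3}, which decreases to the soliton entropy as
$\tau\to\infty$ by \cite[Corollary 5.11]{Bam1}. Since $|e^t/2\tau-1/t|\le1$, Fatou's
lemma gives \eqref{eq:entropy}. The bound on $e^{-b}$ is the limit of
\cite[Theorem 7.1]{Bam1} or \cite[Theorem 1.3]{LW2}.

Fix a smooth nonincreasing function $\vartheta$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$, and put $\chi_\ep=1-\vartheta(\rho/\ep)$ and
$\theta_j=\vartheta(F/j)$. Then $\nabla\chi_\ep\to0$ in $L^2$ on compact sets, and
$|\nabla\theta_j|^2\le C/j$. Hence for locally bounded $u\in L^2(e^{-f}dV)$,
\begin{equation}\label{eq:cutoff}
\lim_{j\to\infty}\lim_{\ep\to0}\int|u|^2\,|\nabla(\theta_j\chi_\ep)|^2e^{-f}=0 .
\end{equation}

\subsection{The torus action}
The field $\xi=J\nabla f$ on $\cR$ is Killing, holomorphic and locally bounded, and
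it preserves $f$. The next lemma was proved for tangent flows in
\cite[Theorem 1.3]{HJ}. We include an argument that covers both types.

\begin{lemma}
The field $\xi$ is complete on $\cR$, and its flow $\sigma_t$ extends to isometries
of $X$. The closure $\T$ of this flow is a compact torus preserving $\cR$, $J$ and
$f$.
\end{lemma}

\begin{proof}
Fix $t>0$, and let $\mathcal B\subset\cR$ be the closed set of points whose
trajectory reaches $\cS$ by time $t$. We work in a fixed sublevel set of $f$.
Suppose a path of length less than $\ep$ joins $x$ to $\mathcal B$. The flow
preserves the length of this path until one of its points reaches $\cS$. So
$\rho(\sigma_{k\ep}x)\le C\ep$ for some integer $0\le k\le t/\ep$. The flow also
preserves volume, so by \ref{P2} such $x$ fill a volume at most $C\ep^{11/4}$. Thus
$\mathcal B$ has Hausdorff codimension greater than one, and the same holds for
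$-\xi$. Therefore $\sigma_t$ is an isometry for $d$ between dense subsets, and it
extends to $X$. The extensions form a group, which preserves $\cR$ by \ref{P4}; so
$\xi$ is complete. Since $f$ is proper and invariant, $\T$ is compact. It is a
connected abelian group of isometries of the manifold $\cR$, hence a torus.
\end{proof}

Since $\xi$ generates a dense subgroup, a weight $\alpha$ of $\T$ is determined by
the number $\langle\alpha,\xi\rangle$.

\section{$L^2$ estimates and peak sections}\label{sec:L2}

Give $L=K_\cR^{-1}$ the Hermitian metric defined by the volume form
$e^{-f}\omega^n$. Its curvature is $\omega$. For $L^m$-valued forms put
$\|s\|^2=\int|s|^2e^{-f}$.

\subsection{The local $C^1$ estimate}
Fix a compact set $K$, a point $x\in K$ and $\Lambda\ge1$. In Lemma~\ref{lem:moser}
and in the proof of Proposition~\ref{prop:C1} we use the metric $\Lambda^2g$, and
write $B_k=B(x,k)\cap\cR$. On $B_4$ the quantities $R$ and $|\nabla f|$, the volume
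and the Sobolev constant are bounded independently of $x$ and $\Lambda$.

\begin{lemma}\label{lem:moser}
Let $1\le k\le3$ and let $w\in L^2(B_{k+1})$ be smooth and positive. Suppose that
\begin{equation}\label{eq:sub}
\tfrac12\Delta w^2\ge Q^2+\Div V-C_0w(Q+w),\qquad |\nabla w|\le Q,\qquad
|V|\le C_0w^2
\end{equation}
for a continuous function $Q$ and a smooth vector field $V$. Suppose also that there
are locally Lipschitz functions $0\le\psi_j\le1$, vanishing near $\cS$, with
$\psi_j\to1$ and $\int_{B_{k+1}} w^{3/2}|\nabla\psi_j|^2\to0$. Then
$\sup_{B_k}w^2\le C(K,C_0)\int_{B_{k+1}}w^2$.
\end{lemma}

\begin{proof}
Let $\beta\ge0$, $w_l=\min(w,l)$ and $\zeta=w^{-1/2}w_l^{2\beta}$. Then
\[
w\langle\nabla w,\nabla\zeta\rangle
=\zeta\bigl(2\beta|\nabla w_l|^2-\tfrac12|\nabla w|^2\bigr),\qquad
w|\nabla\zeta|\le\zeta\bigl(Q+2\beta|\nabla w_l|\bigr).
\]
For $\psi\ge0$ with compact support in $B_{k+1}$, testing \eqref{eq:sub} against
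$\psi^2\zeta$ therefore gives
\[
\int\psi^2\zeta\bigl(\tfrac12Q^2+2\beta|\nabla w_l|^2\bigr)\le
C\int\zeta w\Bigl(\psi^2\bigl(Q+\beta|\nabla w_l|+w\bigr)+\psi|\nabla\psi|(Q+w)\Bigr).
\]
By the Cauchy--Schwarz inequality, $u=w^{3/4}w_l^\beta$ satisfies
$\int|\nabla(\psi u)|^2\le C(1+\beta)^2\int(\psi^2+|\nabla\psi|^2)u^2$. Take
$\psi=\varphi\psi_j$ with $\varphi$ a radial cutoff, and apply \ref{P3}. Since
$u^2\le l^{2\beta}w^{3/2}$, the term containing $\nabla\psi_j$ disappears as
$j\to\infty$. Letting $l\to\infty$, we obtain for every $p=\frac32+2\beta$
\[
\|\varphi w^{p/2}\|^2_{L^{2n/(n-1)}}\le Cp^2\int(\varphi^2+|\nabla\varphi|^2)w^p .
\]
The usual iteration gives $\sup_{B_k}w^{3/2}\le C\int_{B_{k+1}}w^{3/2}$, and
H\"older's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:C1}
Let $m\ge1$, $\Lambda\ge\sqrt m$ and $x\in K$. Let $s$ be a smooth section of $L^m$
on $B=B(x,4/\Lambda)\cap\cR$ with $s,\nabla s\in L^2(B)$ and
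$|\Delta s|\le C_0(\Lambda|\nabla s|+\Lambda^2|s|)$. Then
\[
\sup_{B(x,1/\Lambda)\cap\cR}\bigl(|s|^2+\Lambda^{-2}|\nabla s|^2\bigr)
\le C(K,C_0)\,\Lambda^{2n}\int_B|s|^2 .
\]
\end{prop}

\begin{proof}
Rescale so that $\Lambda=1$, and let $\delta>0$.

\emph{The section is bounded.} The function $w=(|s|^2+\delta^2)^{1/2}$ satisfies
\eqref{eq:sub} with $Q=|\nabla s|$ and $V=0$. For
$\psi_j=\chi_{\ep_j}\vartheta(w/j)$ we have
\[
\int w^2|\nabla\psi_j|^2\le8j^2\int|\nabla\chi_{\ep_j}|^2+C\int_{\{w>j\}}|\nabla s|^2,
\]
which tends to zero if $\ep_j\to0$ fast enough. As $w\ge\delta$,
Lemma~\ref{lem:moser} applies. Letting $\delta\to0$ gives
$\sup_{B_3}|s|^2\le C\int_{B_4}|s|^2$.

\emph{The gradient is small near $\cS$.} We have
$\Delta|s|^2\ge|\nabla s|^2-C|s|^2$, so
$\int\psi^2|\nabla s|^2\le C\int(\psi^2+|\nabla\psi|^2)|s|^2$ for compactly supported
$\psi$. Let $\varphi$ be a radial cutoff between $B_2$ and $B_3$. The choices
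$\psi=\varphi\chi_\ep$ and $\psi=\varphi(\chi_{\ep/2}-\chi_{2\ep})$, with \ref{P2}
and the bound on $s$, give
\begin{equation}\label{eq:cacc}
\int_{B_2}|\nabla s|^2\le C\int_{B_3}|s|^2,\qquad
\int_{B_2\cap\{\ep\le\rho\le2\ep\}}|\nabla s|^2=O(\ep^{7/4}).
\end{equation}

\emph{The gradient is bounded.} Now let $w^2=|\nabla s|^2+|s|^2+\delta^2$ and
$Q^2=|\nabla^2s|^2+|\nabla s|^2$. The curvature of $L^m$ is parallel and bounded,
and $\Ric\ge-\nabla^2f$. So the Bochner formula gives, with
$s'=\Delta s-\nabla_{\nabla f}s=O(w)$,
\begin{align*}
\tfrac12\Delta w^2&\ge Q^2+\Re\langle\nabla\Delta s,\nabla s\rangle
-\nabla^2f(\nabla s,\nabla s)-Cw^2\\
&\ge Q^2+\Re\langle\nabla s',\nabla s\rangle-Cw(Q+w).
\end{align*}
For $V=\Re\langle s',\nabla s\rangle$ we have
$\Re\langle\nabla s',\nabla s\rangle=\Div V-\Re\langle s',\Delta s\rangle$, and
\eqref{eq:sub} follows. By \eqref{eq:cacc} and H\"older's inequality,
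\[
\int_{B_2}w^{3/2}|\nabla\chi_\ep|^2
=O\bigl(\ep^{-2}(\ep^{7/4})^{3/4}(\ep^{15/4})^{1/4}\bigr)=O(\ep^{1/4}).
\]
Apply Lemma~\ref{lem:moser} on $B_2$, let $\delta\to0$, and use \eqref{eq:cacc}.
\end{proof}

\subsection{H\"ormander's estimate}
For $m\ge1$, let $\mathcal D_m$ be the completion of $C_c^\infty(\cR,L^m)$ in the
norm $(\|s\|^2+\|\db s\|^2)^{1/2}$, and let $\Box=\db_f^*\db$ be the associated
self-adjoint operator. Put $H_m=\ker\Box$, and let $\Pi$ be the orthogonal
projection onto $H_m$. The Bochner--Kodaira formula gives
\begin{equation}\label{eq:box}
|2\Box s+\Delta s+nm\,s|\le2|\nabla f||\nabla s|,
\end{equation}
with $\Delta s=-nm\,s$ for holomorphic $s$. It also gives
$\int|\nabla s|^2=2\int|\db s|^2+nm\int|s|^2$ for compactly supported $s$, so the
gradient of any $s\in\mathcal D_m$ is in $L^2$ on bounded sets. Hence
Proposition~\ref{prop:C1} applies to every $s\in H_m$, with $\Lambda=\sqrt m$:
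\begin{equation}\label{eq:sup}
\sup_{K\cap\cR}\bigl(|s|^2+m^{-1}|\nabla s|^2\bigr)\le C_K\,m^n\|s\|^2 .
\end{equation}
In particular $|s|$ extends to a locally Lipschitz function on $X$, and for
$s,s'\in H_m$ so does $s/s'$ on $\{|s'|>0\}$. Conversely, by \eqref{eq:cutoff}, every
locally bounded holomorphic section with $\|s\|<\infty$ lies in $H_m$.

\begin{prop}\label{prop:gap}
Every $v\in\mathcal D_m$ satisfies $\|v-\Pi v\|^2\le(m+1)^{-1}\|\db v\|^2$.
\end{prop}

\begin{proof}
Let $s=(\Box+1)^{-1}v'$ with $v'\in C_c^\infty(\cR,L^m)$. Then $s$ is smooth, and
$\Box s=-s$ near $\cS$. By \eqref{eq:box} and Proposition~\ref{prop:C1}, the form
$\gamma=\db s$ is locally bounded. Since $\Ric+\nabla^2f=g$, the Bochner--Kodaira
inequality reads
\[
(m+1)\|\psi\gamma\|^2\le\|\db(\psi\gamma)\|^2+\|\db^*_f(\psi\gamma)\|^2,\qquad
\psi=\theta_j\chi_\ep .
\]
Here $\db\gamma=0$ and $\db_f^*\gamma=\Box s$, so \eqref{eq:cutoff} gives
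$(m+1)\langle\Box s,s\rangle\le\|\Box s\|^2$. Such $s$ form a core for $\Box$,
because the sections $v'$ are dense in $L^2$. Therefore the spectrum of $\Box$ lies
in $\{0\}\cup[m+1,\infty)$, which is the claim.
\end{proof}

\subsection{Peak sections}
The following is the construction of Donaldson and Sun \cite{DS}.

\begin{prop}\label{prop:peak}
For each $x\in X$ there are $m_i\to\infty$ and $s_i\in H_{m_i}$ with
$\|s_i\|^2\le Cm_i^{-n}$, $|s_i|(x)\to1$, and $|s_i|(y)\to0$ for every $y\ne x$.
\end{prop}

\begin{proof}
Take $\mathcal C$, $m_i$ and $\iota_i$ as in \ref{P4}. Along a subsequence,
$\iota_i^*J$ converges to a parallel complex structure. Let $L_{\mathcal C}$ be the
trivial holomorphic line bundle on $\cR_{\mathcal C}$ with metric $e^{-r^2/2}$. Its
curvature is $\omega_{\mathcal C}$, because $\nabla^2(r^2/2)=g_{\mathcal C}$.

The curvatures of the bundles $\iota_i^*L^{m_i}$ converge to $\omega_{\mathcal C}$.
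Apply the Poincar\'e lemma on a good cover and the Arzel\`a--Ascoli theorem to the
transition functions. Along a subsequence, these bundles with their unitary
connections then converge to $L_{\mathcal C}$ tensored with a flat bundle, whose
holonomy $\varrho$ lies in the compact group
$\operatorname{Hom}(\pi_1(\cR_{\mathcal C}),S^1)$. Consider all $\varrho$ that arise
for this K\"ahler cone from some choice of $m_i$ and $\iota_i$. They form a closed
set, by a diagonal argument. Replacing $m_i$ by $km_i$, and composing $\iota_i$ with
the dilation by $k^{-1/2}$, replaces $\varrho$ by $\varrho^k$. In a compact group
the positive powers of any element accumulate at $1$. So we may assume that
$\iota_i^*L^{m_i}\to L_{\mathcal C}$.

By \ref{P2} for $\mathcal C$, there are cutoffs $\psi_j\to1$ with compact support in
$\cR_{\mathcal C}$ and $\int|\nabla\psi_j|^2e^{-r^2/2}\to0$. Transplant the section
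$\psi_j\cdot1$ of $L_{\mathcal C}$ to a section $v_i$ of $L^{m_i}$, letting $j=j(i)$
tend to infinity slowly. Then the supports of $v_i$ shrink to $x$, and
\[
m_i^n\|v_i\|^2\le C,\qquad m_i^{n-1}\|\db v_i\|^2\to0 .
\]
Put $s_i=\Pi v_i$. Proposition~\ref{prop:gap} gives $m_i^n\|s_i-v_i\|^2\to0$. For
$y\ne x$, Proposition~\ref{prop:C1} at $y$ then gives $|s_i|(y)\to0$. Moreover
$|s_i|\circ\iota_i\to e^{-r^2/4}$ in $L^2_{\rm loc}(\cR_{\mathcal C})$, and by
\eqref{eq:sup} the functions $|s_i|$ are uniformly Lipschitz near $x$ for the
metrics $m_ig$. There are regular points arbitrarily near the vertex, so
$|s_i|(x)\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{lemma}\label{lem:inv}
If $z\in\Fix$, then $\xi b_z=0$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c(X)$ and $\sigma\in\T$, the function
$u(x,t)=\int\varphi\circ\sigma\,d\nu_{x,t}-\int\varphi\,d\nu_{\sigma x,t}$ is a
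bounded solution of $\partial_tu=\frac12\Delta_fu$ with initial value zero. For
$\psi=\theta_j\chi_\ep$ we have
$\frac d{dt}\int\psi^2u^2e^{-f}\le\sup u^2\int|\nabla\psi|^2e^{-f}$. By
\eqref{eq:cutoff}, $u$ vanishes on $\cR$, and hence on $X$. Taking $x=z$ shows that
$\nu_{z,t}$ is $\T$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $z\in\Fix$ and $c=F(z)\ge1$. Since $F$ is proper, it suffices to bound $c$.
Write $\nu_t=\nu_{z,t}$ and $b=b_z$; all constants are independent of $z$. The
cutoff $\varphi=\theta_c-\theta_{c/2}$ equals $1$ at $z$ and is supported in
$\{c/2\le F\le2c\}$. On that set, \eqref{eq:soliton} gives
\[
c-R\le|\xi|^2\le4c,\qquad|\nabla\varphi|\le Cc^{-1/2}.
\]
So by \eqref{eq:entropy},
\begin{equation}\label{eq:err}
\int|\nabla\varphi|\,|\nabla b-\nabla f|\,d\nu_t\le Ct^{-1/2}\qquad(t\le1).
\end{equation}
We apply \eqref{eq:forward} to $\chi_\ep\varphi$ and to $\chi_\ep\varphi|\xi|^2$, and
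integrate in time. The terms containing $\nabla\chi_\ep$ vanish as $\ep\to0$,
because $e^{-b}$ is bounded and $\nabla b\in L^2(\nu_t)$.

The first choice and \eqref{eq:err} give $\int\varphi\,d\nu_t\ge1-C\sqrt t$. Thus
there is $t_0\in(0,1]$, independent of $z$, such that
$I(t)=\int\varphi|\xi|^2d\nu_t$ satisfies
\[
\frac c2-\frac Ct\le I(t)\le4c\qquad(t\le t_0).
\]
For the second choice, note that $\nabla_\xi\xi=-\frac12\nabla|\xi|^2$ as $\xi$ is
Killing. So any $\xi$-invariant function $u$ satisfies
$\frac12\langle\nabla|\xi|^2,\nabla u\rangle=\nabla^2u(\xi,\xi)$. By
Lemma~\ref{lem:inv} this applies to $u=b-f$, whose Hessian is $E+(1/t-1)g$.
Therefore
\[
I'=\Bigl(\frac1t-1\Bigr)I+\int\varphi\,E(\xi,\xi)\,d\nu_t
+\frac12\int|\xi|^2\langle\nabla\varphi,\nabla b-\nabla f\rangle\,d\nu_t ,
\]
and for $t\le t_0$ we obtain
\[
\frac{I'}c\ge\frac1{2t}-\frac C{ct^2}-4\int|E|\,d\nu_t-\frac C{\sqrt t}.
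\]
If $ct_0>1$, integrate over $[1/c,t_0]$. The Cauchy--Schwarz inequality and
\eqref{eq:entropy} give
\[
4\ge\tfrac12\log(ct_0)-C-C\sqrt{\log(ct_0)},
\]
which bounds $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{The ring of eigensections}
An \emph{eigensection} of degree $m\ge1$ and weight $\alpha$ is a nonzero locally
bounded holomorphic section $s$ of $L^m$ with
$\mathcal L_\eta s=\sqrt{-1}\langle\alpha,\eta\rangle s$ for all $\eta\in\Lie\T$. Put
$\lambda=\langle\alpha,\xi\rangle$, and call $\lambda/m$ the \emph{slope} of $s$.
Since $s$ is holomorphic, $\mathcal L_{\nabla f}s=\lambda s$. Also
$\mathcal L_{\nabla f}(e^{-f}\omega^n)=-2fe^{-f}\omega^n$ by \eqref{eq:soliton}, so
\begin{equation}\label{eq:weight}
\langle\nabla f,\nabla|s|^2\rangle=2(\lambda-mf)|s|^2 .
\end{equation}
Let $S_m$ be the span of the eigensections of degree $m$. Then
$S=\C\oplus\bigoplus_{m\ge1}S_m$ is a graded domain. Let $\cK$ be the field of ratios
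of elements of $S$ of equal degree.

\begin{lemma}\label{lem:dim}
$S_m$ is a dense subspace of $H_m$. For $r\ge0$, the eigensections of degree $m$ and
slope at most $r$ span a space of dimension at most $C_rm^n$.
\end{lemma}

\begin{proof}
Let $s$ have slope at most $r$. By \eqref{eq:weight},
$\Div(|s|^2e^{-f}\nabla f)=2(\lambda-(m+1)f)|s|^2e^{-f}$. Test this against
$\theta_j\chi_\ep$ and let $\ep\to0$. Since
$\langle\nabla\theta_j,\nabla f\rangle\le0$, we get
\[
\int\theta_jF|s|^2e^{-f}\le(r+n)\int\theta_j|s|^2e^{-f}.
\]
So at least half of the last integral comes from $K=\{F\le2(r+n)\}$, and
$\|s\|^2\le2\int_K|s|^2e^{-f}<\infty$. Thus $S_m\subset H_m$, and density follows
from the weight decomposition of the unitary representation $H_m$ of $\T$. If
$e_1,\dots,e_d$ are orthonormal eigensections of slope at most $r$, then
\eqref{eq:sup} gives $d/2\le\int_K\sum|e_i|^2e^{-f}\le C_rm^n$.
\end{proof}

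By Proposition~\ref{prop:peak}, density and \eqref{eq:sup}, for $x\ne y$ there are
homogeneous $s,s'\in S$ with $|s|(x)>|s|(y)$ and $|s'|(y)>|s'|(x)$. After taking
powers they have the same degree, which can be any sufficiently divisible number.
Then $[s:s']$ is defined at $x$ and $y$ and takes different values there. We say
that $s,s'$ \emph{separate} $x$ and $y$; this is an open condition on $(x,y)$. In
particular, the eigensections have no common zero.

\begin{lemma}\label{lem:field}
There are eigensections $t_0,\dots,t_n$ of one degree such that the ratios
$z_i=t_i/t_0$ satisfy $dz_1\wedge\dots\wedge dz_n\not\equiv0$. The field $\cK$ is a
finite extension of $\C(z_1,\dots,z_n)$.
\end{lemma}

\begin{proof}
Ratios of eigensections generate $\cK$. Choose a maximal family $z_1,\dots,z_k$ of
such ratios with generically independent differentials. Near a general point, every
element of $\cK$ is constant on the fibers of $(z_1,\dots,z_k)$. Since $S$ separates
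points, $k=n$. Put the $z_i$ over a common denominator $t_0$ of degree $m$, and let
$r\ge0$ bound the slopes of the $t_i$.

Suppose $d$ elements of $\cK$ are linearly independent over $\C(z_1,\dots,z_n)$.
Write them over a common denominator, with numerators $e_1,\dots,e_d\in S_{m'}$. The
products of the $e_j$ with the monomials of degree $l$ in $t_0,\dots,t_n$ are
linearly independent over $\C$. For large $l$ they involve only slopes at most
$r+1$. So $d\binom{l+n}n\le C_{r+1}(lm+m')^n$ by Lemma~\ref{lem:dim}, and
$d\le n!\,C_{r+1}m^n$.
\end{proof}

\subsection{Projective models of compact sets}

\begin{prop}\label{prop:model}
For each compact $K\subset X$ there are eigensections $s_0,\dots,s_N$ of one degree
$m$ with the following properties. The map $\Phi=[s_0:\dots:s_N]$ sends a
neighborhood of $K$ homeomorphically onto an open subset of a normal projective
variety $Z\subset\PP^N$, and it identifies $\C(Z)$ with $\cK$. We may require the
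$s_j$ to include powers of finitely many given eigensections.
\end{prop}

\begin{proof}
By compactness and Lemma~\ref{lem:field}, we can add to the given eigensections
finitely many more, so that
\begin{itemize}
\item they have no common zero within distance $1$ of $K$;
\item their linear combinations separate all $x\in K$ and $y\in X$ with $d(x,y)=1$;
\item ratios of those of equal degree generate $\cK$.
\end{itemize}
Let $S'$ be the algebra generated by the monomials in them of one sufficiently
divisible degree. Its integral closure $S''$ is finitely generated, graded and
spanned by weight vectors. These are meromorphic sections on $\cR$ satisfying monic
equations over $S'$, so they are holomorphic and locally bounded. Thus
$S''\subset S$. Let $s_0,\dots,s_N$ be eigensections spanning a piece of $S''$ of
sufficiently divisible degree $m$, among them powers of the given ones. They embed
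$Z=\operatorname{Proj}S''$, which is normal of dimension $n$ with function field
$\cK$. The map $\Phi$ takes values in $Z$. It is locally Lipschitz, and it has rank
$n$ on $\cR$ outside a proper analytic subset.

Fix $x\in K$, say with $|s_0|(x)>0$, and let $B=B(x,1)$. Then
$\Phi(x)\notin\Phi(\partial B)$. Choose a connected open neighborhood $\Omega$ of
$\Phi(x)$ in $Z$, disjoint from $\Phi(\partial B)$ and relatively compact in the
chart $\{s_0\ne0\}$. Put $B'=B\cap\Phi^{-1}(\Omega)$. Then $\Phi\colon B'\to\Omega$ is
proper.

We claim that it is onto. Remove from $\Omega$ the singular points of $Z$, the image
of $B'\cap\cS$, and the image of the points of $B'\cap\cR$ where the rank drops. The
removed set is closed, of Hausdorff dimension at most $2n-2$. Since $Z$ is normal,
what remains is connected and dense in $\Omega$. Over it, $\Phi|_{B'}$ is a proper
local homeomorphism with nonempty image, hence onto. The claim follows because
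$\Phi(B')$ is closed.

Now let $s\in S_{km}$ and $h=s/s_0^k$, a bounded continuous function on $B'$. As an
element of $\cK$, it corresponds to a rational function $\tilde h$ on $Z$. By the
claim, $\tilde h$ is bounded on a dense subset of $\Omega$, so it is regular on
$\Omega$ by normality. By continuity, $h=\tilde h\circ\Phi$ on $B'$. The functions $h$
separate the points of $B'$, so $\Phi\colon B'\to\Omega$ is injective, and hence a
homeomorphism. In the same way, if $x,x'\in K$ have the same image, then
$h(x)=\tilde h(\Phi(x))=h(x')$ for all $h$, and so $x=x'$. A local homeomorphism
that is injective on $K$ is injective on a neighborhood of $K$.
\end{proof}

We call $(\Phi,Z)$ a \emph{model} of $K$. The proof shows that the transition maps
between models are regular, so they make $X$ a normal complex space. On $\cR$ each
$\Phi$ is a holomorphic homeomorphism onto an open subset of a normal variety, hence
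biholomorphic. Thus this structure extends that of $\cR$.

Let $\alpha_j$ be the weight of $s_j$, and put $\lambda_j=\langle\alpha_j,\xi\rangle$.
The torus $\T^\C$ acts on $\PP^N$ with weights $\alpha_j$ and preserves $Z$, and
$\Phi$ is $\T$-equivariant. On $\cR$, the field $\nabla f$ corresponds to the
generator of the subgroup
\[
a_t[w_0:\dots:w_N]=[e^{\lambda_0t}w_0:\dots:e^{\lambda_Nt}w_N]
\]
of $\T^\C$. As $t\to-\infty$ or $t\to\infty$, the point $a_tw$ converges to the
projection of $w$ to its nonzero coordinates with least or greatest $\lambda_j$.
These coordinates share one weight, so the limits are fixed by $\T^\C$.

\subsection{The gradient flow}

\begin{lemma}\label{lem:flow}
The field $\nabla f$ generates a complete flow $\phi_t$ on $X$. Along it $f$ is
nondecreasing, and every eigensection satisfies
\begin{equation}\label{eq:flow}
|s|^2(\phi_tx)=|s|^2(x)\exp\Bigl(2\int_0^t\bigl(\lambda-mf(\phi_{t'}x)\bigr)dt'\Bigr).
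\end{equation}
For every model, $\Phi\circ\phi_t=a_t\circ\Phi$ wherever $\Phi$ is defined. A
half-trajectory on which $f$ is bounded converges to a point of $\Fix$.
\end{lemma}

\begin{proof}
The maps $\Phi^{-1}a_t\Phi$ define a local flow on $X$. The trajectories that meet
$\cS$ fill a set of Hausdorff dimension at most $2n-3$ in each model, so the others
are dense. On these we have $0\le\frac d{dt}F\le2F$ by \eqref{eq:soliton}, as well as
\eqref{eq:flow} and $\Phi\circ\phi_t=a_t\circ\Phi$. The integrated statements extend
to all trajectories by continuity. As $F$ is proper, the flow is complete. For the
last assertion, take a model of a sublevel set $K$ of $f$ containing the
half-trajectory. The limit of $a_t\Phi(x)$ is a fixed point in the compact set
$\Phi(K)$, and $\Phi$ is injective and equivariant on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem~\ref{thm:B} we can fix $c>1$ with $\Fix\subset\{f<c-1\}$. Let $(\Phi,Z)$
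be any model of $K=\{f\le c\}$. By Lemma~\ref{lem:flow}, every point flows into the
interior of $K$ as $t\to-\infty$. So $\Phi=a_t\circ\Phi\circ\phi_{-t}$ is defined on
all of $X$ and is an open embedding. Identify $X$ with its image. Then
\begin{equation}\label{eq:BB}
X=\{w\in Z:\ \lim_{t\to-\infty}a_tw\in\Fix\}.
\end{equation}
The set $\Fix=X\cap Z^\T$ is open in $Z^\T$ and compact. So it is a union of
connected components of $Z^\T$, and is Zariski closed. The limit map in
\eqref{eq:BB} is a coordinate projection on each of finitely many locally closed
strata. Hence $X$ is constructible and $\T^\C$-invariant. Being open in the
classical topology, it is Zariski open.

Next, every $s\in S_k$ is a rational section of $-kK_Z$. Indeed, in the notation of
Lemma~\ref{lem:field}, $\varpi=t_0^{2n}\,dz_1\wedge\dots\wedge dz_n$ is a holomorphic
section of a positive power of $L$. It is locally bounded by \eqref{eq:sup}, since
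$t_0^2dz_i=t_0\nabla t_i-t_i\nabla t_0$. So $\varpi$ is an eigensection, and
$s\,(dz_1\wedge\dots\wedge dz_n)^k=s\varpi^k/t_0^{2nk}$ lies in $\cK=\C(Z)$.

On the open set $\{|s_j|>0\}$, the section $s_j$ has neither zeros nor poles in
$\cR$. The set $\cS$ has Hausdorff dimension at most $2n-4$ in $Z$, so it contains
no piece of a divisor. Hence $s_j$ generates $\cO_X(-mK_X)$ on this open set, and
$\cO_X(-mK_X)\cong\cO(1)|_X$ equivariantly. Finally, the volume form defined by the
local generator $s_j^{-1}$ of $mK_X$ is a constant multiple of
$|s_j|^{-2/m}e^{-f}dV$, which has locally finite mass. This finiteness is equivalent
to $X$ being klt \cite[Lemma 6.4]{EGZ}.
\end{proof}

\section{The Fano fibration}\label{sec:A}

If $X$ is compact, then $X=Z$, and the map to a point proves Theorem~\ref{thm:A}.
We assume from now on that $X$ is noncompact.

\subsection{Eigensections of large slope}

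\begin{lemma}\label{lem:slope}
If $r<f(x)$, then some eigensection of slope greater than $r$ is nonzero at $x$.
\end{lemma}

\begin{proof}
Choose $t,\delta>0$ such that $y=\phi_{-t}x$ has $f(y)\ge r+\delta$. Let $(e_k)$ be
an orthonormal basis of $H_m$ consisting of eigensections. If the lemma fails, then
\eqref{eq:flow} and \eqref{eq:sup} give
\[
\sum_k|e_k|^2(x)\le e^{-2m\delta t}\sum_k|e_k|^2(y)\le Cm^ne^{-2m\delta t}.
\]
But by Proposition~\ref{prop:peak}, the left side is at least $C^{-1}m^n$ for
infinitely many $m$.
\end{proof}

Keep $c$ and $K$ as above, and put
\[
\Sigma=\{f=c\},\qquad A=\{x\in X: f(\phi_tx)\le c-1\text{ for all }t\},\qquad
U=X\setminus A .
\]
By Lemma~\ref{lem:flow}, the compact set $A$ consists of the points that converge to
$\Fix$ as $t\to\infty$, and $f\to\infty$ along each trajectory in $U$. So every
trajectory in $U$ crosses the compact set $\Sigma\subset U$. As with \eqref{eq:BB},
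$A$ is constructible and $\T^\C$-invariant, hence Zariski closed. By
\eqref{eq:flow}, the zero set of an eigensection is invariant under the flow. So by
Lemma~\ref{lem:slope}:
\begin{equation}\label{eq:large}
\text{at each point of $U$, there are nonvanishing eigensections of arbitrarily
large slope.}
\end{equation}

Choose finitely many eigensections of slope greater than $c$ with no common zero on
$\Sigma$, and hence none on $U$. Take a model $(\Phi,Z)$ of $K$ that includes their
powers. Fix a rational number $r\in(c-1,c)$ different from all the slopes
$\lambda_j/m$. By \eqref{eq:flow}, an eigensection that is nonzero at a point
$p\in\Fix$ has slope $f(p)<r$. In view of \eqref{eq:BB}, it follows that
\begin{equation}\label{eq:stable}
\text{each point of $U$ has nonzero coordinates $s_i,s_j$ with
$\lambda_i<mr<\lambda_j$.}
\end{equation}

Number the $s_j$ so that $\lambda_0$ is least, and let $\Gamma$ be the monoid
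generated by the weights $\alpha_j-\alpha_0$. The vector $\xi$ is positive on
$\Gamma\setminus\{0\}$.

\begin{lemma}\label{lem:monoid}
The weight of every $\T$-eigenfunction in $\cO(X)$ lies in $\Gamma$. If an
eigensection has degree $k$ and weight $\alpha$, then $m\alpha-k\alpha_0\in\Gamma$.
\end{lemma}

\begin{proof}
Flowing backwards from a point where $s_0\ne0$, we reach a point $p\in\Fix$ with
$s_0(p)\ne0$. Its maximal ideal $\mathfrak m$ is generated by the functions
$s_j/s_0-(s_j/s_0)(p)$, which have weights $\alpha_j-\alpha_0$. A nonzero
eigenfunction regular at $p$ has nonzero image in some
$\mathfrak m^l/\mathfrak m^{l+1}$, so its weight lies in $\Gamma$. For an
eigensection $s$, apply this to $s^m/s_0^k$.
\end{proof}

\subsection{The quotient at infinity}
Choose a rational $\eta\in\Lie\T$ so close to $\xi$ that the numbers
$\langle\alpha_j,\eta\rangle$ and $mr$ are ordered in the same way as the
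$\lambda_j$ and $mr$, and that $\eta\ge\xi/2$ on $\Gamma$. Let $G\cong\C^*$ be the
subgroup of $\T^\C$ generated by $\eta$. For $\tau\in G$ and $w\in Z$, the limits of
$\tau w$ as $\tau\to0$ and $\tau\to\infty$ are those of $a_tw$ as $t\to-\infty$ and
$t\to\infty$. So the $G$-orbit of $x\in U$ starts in $\Fix$ and leaves $K$. By the
intermediate value theorem,
\begin{equation}\label{eq:cross}
x=\tau y\ \text{ with }y\in\Sigma,\quad\text{where $|\tau|\le1$ if $x\in K$, and
$|\tau|\ge1$ if $x\notin K$.}
\end{equation}

Linearize $G$ on $\cO(1)$ so that the invariant sections are those of $\eta$-weight
$mr$. By the Hilbert--Mumford criterion \cite{MFK}, the semistable locus is the union
$Z^s$ of the charts $\{s_is_j\ne0\}$ with $\lambda_i<mr<\lambda_j$, and all its
points are stable. So there is a geometric quotient $q\colon Z^s\to M$, where $M$ is
a normal projective variety on which a power of the linearized bundle descends to an
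ample bundle. By \eqref{eq:stable}, $U\subset Z^s$. By \eqref{eq:cross},
$q(U)=q(\Sigma)$ is both open and compact. Hence $q(U)=M$ and $U=Z^s$.

\begin{lemma}\label{lem:quotient}
There are an effective $\Q$-divisor $D$ and a $\Q$-line bundle $P$ on $M$ such that,
for all sufficiently divisible $k\ge0$ and $l$, the sections of $-kK_U$ of
$\eta$-weight $l$ are the sections of $-k(K_M+D)+lP$. The pair $(M,D)$ is klt,
$-(K_M+D)+rP$ is ample, and $P$ is nef.
\end{lemma}

\begin{proof}
On one of the charts above, $h=s_j/s_i$ is a unit with $h(\tau x)=\tau^dh(x)$ for
some $d>0$. Let $V=\{h=1\}$. The map from $G\times V$ to the chart is an \'etale
$\mu_d$-cover, so $V$ is klt, and the corresponding chart of $M$ is $V/\mu_d$. Put
$D=\sum(1-1/e_B)B$, where $B$ runs over the prime divisors of $M$ and $e_B$ is the
order of the generic stabilizer over $B$. By the Riemann--Hurwitz formula, $K_M+D$
pulls back to $K_V$. So $(M,D)$ is klt \cite[Proposition 5.20]{KM}. As $d\tau/\tau$
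is invariant, the invariant sections of $-kK_U$ are the sections of $-k(K_M+D)$. For
divisible $l$, the functions of $\eta$-weight $l$ form a line bundle on $M$, locally
generated by powers of the units $h$; we call it $lP$. This proves the first
assertion. Since $\cO(1)|_U\cong\cO(-mK_U)$, the descended ample class is a positive
multiple of $-(K_M+D)+rP$.

Let $\gamma\subset M$ be an irreducible curve, and let $x\in U$ lie over it. Take an
eigensection of degree $k$ and weight $\alpha$ that is nonzero at $x$, and put
$r'=\langle\alpha,\eta\rangle/k$. A power of it descends to a section of a multiple
of $-(K_M+D)+r'P$ that does not vanish identically on $\gamma$. So this class has
nonnegative degree on $\gamma$. By Lemma~\ref{lem:monoid} and the choice of $\eta$,
we have $r'\ge\frac12\langle\alpha,\xi\rangle/k-C$, which is arbitrarily large by
\eqref{eq:large}. Hence $P\cdot\gamma\ge0$.
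\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The base point free theorem \cite[Theorem 3.3]{KM} says that a nef $\Q$-line bundle
$P$ on a projective klt pair $(M,D)$ is semiample if $rP-(K_M+D)$ is ample for some
$r>0$. By Lemma~\ref{lem:quotient}, there is therefore a regular map
$h\colon U\to\C^k\setminus\{0\}$ with $h(\tau x)=\tau^dh(x)$ for some $d>0$.

On $\Sigma$, the function $|h|$ is bounded above and away from zero. By
\eqref{eq:cross}, $h$ is bounded on $K\cap U$, so it extends across $A$ by
normality. Also by \eqref{eq:cross}, a set $\{|h|\le C\}$ lies in the union of $K$
and a compact set $\{\tau y:y\in\Sigma,\ 1\le|\tau|\le C'\}$. So $h\colon X\to\C^k$
is proper.

Let $\pi\colon X\to Y=\operatorname{Spec}\cO(X)$ be its Stein factorization. Then $Y$
is a normal affine variety, and $\pi$ is proper, surjective and $\T$-equivariant,
with $\pi_*\cO_X=\cO_Y$. The map $(\pi,\Phi)\colon X\to Y\times\PP^N$ is a proper
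immersion, so it is a closed embedding. By Theorem~\ref{thm:C}, $\pi$ is projective,
$-K_X$ is $\pi$-ample, and $X$ is klt.

By Lemma~\ref{lem:monoid}, $\xi$ is positive on the nonzero weights of
$\cO(Y)=\cO(X)$. A function of weight zero is constant along trajectories, so all its
values are attained on the projective set $\Fix$. It takes finitely many values
there, and so it is constant. Hence the functions of nonzero weight span a maximal
ideal, which defines the only $\T$-fixed point of $Y$. Thus $(\pi\colon X\to Y,\xi)$
is a polarized Fano fibration.
\end{proof}

\end{document}
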